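# Global and Gap-Free Tracking of the Outer Precoder in Time-Varying Massive MIMO Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** In two-tier precoding, the outer precoder must follow the minor eigenspace of a time-varying $N\times N$ Hermitian matrix. Chen and Lau showed that a compensated gradient flow tracks this subspace perfectly, provided that there is an eigengap and that the initial error is below an unspecified threshold. We determine the admissible initial points exactly and prove the sharp convergence rate. We then remove both hypotheses: driven by a randomly perturbed covariance, the same flow tracks the optimal value from every initial precoder with probability one, and it finds the optimal subspace in a prescribed time if the gap stays open. Finally, we consider trackers limited to $k$ matrix products per super-frame under a drift $\varepsilon$. For large $N$, we find their minimax error up to absolute constants on both sides of the critical gap $g_c=(\varepsilon/k)^{2/3}$. For gaps $g$ above this scale, the excess objective is of order $g_c^3/g^2$. Below it, the subspace cannot be tracked, and the excess jumps to order $g_c(\log N)^{2/3}$.

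**Index Terms.** Massive MIMO, two-tier precoding, subspace tracking, Grassmann manifold, query complexity.

## I. Introduction

Two-tier precoding lowers the training, feedback and hardware costs of massive MIMO. Its outer precoder is an $N\times m$ matrix that spans the minor eigenspace of a slowly varying matrix built from channel covariances. Recomputing this subspace in every super-frame is expensive. Chen and Lau [1] therefore proposed a gradient iteration on the Grassmann manifold with a compensation term, at a cost of $O(mN^2)$ operations per super-frame. Their main result [1, Theorem 4] states that a continuous-time model of the iteration has vanishing tracking error. It has three restrictions: (i) the initial error must be below an unspecified $\delta$, and no rate is given; (ii) an eigengap is required; and (iii) the model runs in continuous time and solves the compensation equation exactly.

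For a static matrix, the gradient flow converges from almost every initial point [2], [3]. For time-varying matrices, Ohki [4] keeps this flow in a neighborhood of the target, and Baumann [5] studies Newton flows that track locally. In discrete time, extrapolation gives local error bounds of high order in the sampling period [6]. Madden, Becker and Dall'Anese [7] obtain matching bounds for strongly convex objectives. Optimal rates are also known for drifting PCA limited by sampling noise [8] and for dynamic trace estimation [9]. For a single matrix, the number of products needed to approximate an extreme eigenvector is well understood [10]–[13]. To our knowledge, neither the exact domain of the compensated flow nor the optimal error of eigenspace tracking under a product budget was known.

In this paper, we treat all three restrictions.

- Theorem 1 gives a necessary and sufficient condition on the initial point, together with the sharp rate. The best $\delta$ is $\frac12\arcsin(g/L)$, where $g$ is the gap and $L$ is the width of the spectrum.
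- Theorem 2 gives perfect tracking from every initial point, with no gap hypothesis.
- Theorem 3 shows that perfect tracking does not survive a fixed budget of matrix products, and gives the optimal error that replaces it.

Section II sets up the model. Section III analyzes the flow, Section IV treats the finite budget, and Section V concludes. Proofs are in the appendices.

*Notations:* $\|\cdot\|$ is the spectral norm, $\dagger$ is the conjugate transpose, and logarithms are natural. We write $a\asymp b$ if $a/b$ lies between two positive absolute constants. A *block* is an $N\times m$ matrix, and $\mathrm{orth}(V)$ is an orthonormal block whose span contains that of $V$.

## II. System Model

### A. The Outer Precoding Problem

The problem in [1] separates across base stations, so we consider one of them, with $N$ antennas and $1\le m<N$. Let $Q$ be its interference covariance minus its weighted signal covariance. As in [1, Theorem 4], we use only that $Q$ is Hermitian. The outer precoder minimizes $\mathrm{tr}(\Phi^\dagger Q\Phi)$ over orthonormal blocks $\Phi$.

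Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $Q$, and put $\mathrm{gap}(Q)=\lambda_{m+1}-\lambda_m$. If the gap is positive, the optimal subspace is unique. We denote its projector by $P_*$, its principal angles to $\mathrm{span}\,\Phi$ by $\theta_i$, and the largest of them by $\theta$. The two error measures are
$$\sin\theta=\|\Phi\Phi^\dagger-P_*\|,\qquad e(\Phi;Q)=\frac1m\Big[\mathrm{tr}(\Phi^\dagger Q\Phi)-\sum_{i\le m}\lambda_i\Big].$$
We use three standard facts, the last being the $\sin\Theta$ theorem [14]:
$$e\ge\frac{\mathrm{gap}(Q)}m\sum_i\sin^2\theta_i,\qquad |e(\Phi;Q')-e(\Phi;Q)|\le2\|Q'-Q\|,\qquad \|P_*'-P_*\|\le\frac{2\|Q'-Q\|}{\mathrm{gap}(Q)}.\tag{1}$$
Here $P_*'$ projects onto any optimal subspace of $Q'$.

### B. The Compensated Flow

The gradient and the Hessian, the latter acting on blocks $\xi$ with $\Phi^\dagger\xi=0$, are
$$F(\Phi;Q)=(I-\Phi\Phi^\dagger)Q\Phi,\qquad \mathrm{Hess}(\xi)=(I-\Phi\Phi^\dagger)Q\xi-\xi\,\Phi^\dagger Q\Phi.$$
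Let $\eta(\Phi;Q)$ be the least eigenvalue of the Hessian. For a locally Lipschitz path $Q(t)$, the flow of [1] is
$$\dot\Phi=-F(\Phi;Q)+\xi,\qquad \mathrm{Hess}(\xi)+F(\Phi;\dot Q)=0.\tag{2}$$
We take the descent sign from [1, Algorithm 1], and let the second equation define $\xi$ as in [1, Appendix D]. A *solution* is a locally Lipschitz curve along which the Hessian is invertible and (2) holds almost everywhere.

### C. Sampled Covariances and the Product Budget

**Assumption 1 (Bounded Drift).** The matrices $Q_0,Q_1,\dots$ of successive super-frames are fixed in advance and satisfy $\|Q_n\|\le1$, $\|Q_{n+1}-Q_n\|\le\varepsilon$ and $\mathrm{gap}(Q_n)\ge g$. The value $g=0$ is allowed.

**Definition 1 ($k$-Product Tracker).** In super-frame $n$, a tracker makes $k$ successive queries and then outputs an orthonormal block $\Phi_n$. In each query it chooses a block $V$ and an index $j\le n$, and receives $Q_jV$. It may be adaptive and randomized, and its memory and other computations are unlimited.

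Algorithm 1 of [1] is such a tracker, with $k$ an absolute constant. The minimax error is
$$\mathcal E(g)=\inf_{\text{trackers}}\ \sup_{(Q_n)}\ \limsup_{n\to\infty}\ \mathbb E\,e(\Phi_n;Q_n),$$
where the supremum is over sequences satisfying Assumption 1. For $g>0$, we define $\mathcal S(g)$ in the same way with $\sin\theta$ in place of $e$.

## III. Convergence Analysis of the Compensated Flow

Away from the target, the Hessian can become singular and the flow can break down.

> **Challenge 1:** Identify the initial points from which (2) tracks the target, and extend perfect tracking to all initial points and all paths.

### A. The Exact Domain of Convergence

**Theorem 1 (Exact Domain and Rate).** *Fix $g>0$, a matrix $Q_0$ with $\mathrm{gap}(Q_0)\ge g$, and an orthonormal block $\Phi_0$. The following are equivalent.*

1. *For every locally Lipschitz path with $Q(0)=Q_0$ and $\mathrm{gap}(Q(t))\ge g$, the flow (2) has a solution on $[0,\infty)$ starting at $\Phi_0$, and $\theta(t)\to0$.*
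2. *$\eta(\Phi_0;Q_0)>0$ and $\|F(\Phi_0;Q_0)\|\le g/2$.*

*In this case the solution is unique, and*
$$\tan\theta(t)\le e^{-gt}\tan\varphi_0\le e^{-gt},\qquad \varphi_0=\tfrac12\arcsin\big(2\|F(\Phi_0;Q_0)\|/g\big).\tag{3}$$
*The first inequality is an equality for $Q(t)\equiv g(I-P_*)$.*

**Corollary 1 (Optimal Radius).** *If the spectrum of $Q_0$ has width at most $L$, then $\theta(0)<\frac12\arcsin(g/L)$ implies (3). No larger radius works for all such $Q_0$.*

*Proof:* Both statements are proved in Appendix A. ∎

No bound on $\|Q(t)\|$ or on the speed of the path is needed.

*Remark 1 (The Gap Must Be Uniform).* Take $Q(t)=e^{-t}(I-P_*)$, whose gap is positive at all times. By (6) below, a solution satisfies $\|F(t)\|\ge\|F(0)\|/e$, while $\|F(t)\|\le e^{-t}/2$ always. So every solution with $F(0)\ne0$ ends in finite time. The distinct-eigenvalue hypothesis of [1, Theorem 4] therefore cannot be read pointwise in time.

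### B. Perfect Tracking from an Arbitrary Initial Precoder

By Theorem 1, the unmodified flow is not globally convergent. We keep the flow and change the matrix that drives it. Fix $t_1>0$ and a locally Lipschitz function $\alpha\ge0$ with $\alpha(0)=0$ and $\alpha>0$ on $(0,t_1)$. Draw $\Gamma$ uniformly from the Hermitian matrices of norm at most one, and put
$$\tilde Q(t)=Q(t)+(1-t/t_1)_+\big(I-\Phi_0\Phi_0^\dagger-Q(0)\big)+\alpha(t)\Gamma.$$

**Theorem 2 (Global and Gap-Free Tracking).** *Let $Q(t)$ be any locally Lipschitz path and $\Phi_0$ any orthonormal block. Suppose that at each $t\ge t_1$, either $\alpha(t)>0$ or $\mathrm{gap}(Q(t))>0$. With probability one, the flow (2) driven by $\tilde Q$ has a unique solution on $[0,\infty)$ starting at $\Phi_0$, and for all $t\ge t_1$,*
$$e(\Phi(t);Q(t))\le2\alpha(t),\qquad \sin\theta(t)\le\frac{2\alpha(t)}{\mathrm{gap}(Q(t))}.$$
*The second bound applies whenever the gap is positive.*

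*Proof:* See Appendix B. ∎

With $\alpha>0$ on $(0,\infty)$, the optimal value is tracked at any prescribed rate, with no spectral hypothesis. Under the pointwise gap hypothesis of [1], we may take $\alpha=0$ after $t_1$, and the tracking is then exact from $t_1$ onward.

*Remark 2.* The construction is a probability-one homotopy [15], an idea also used for static eigenproblems [16]. It gives no bound on the speed of the flow or on the cost of solving for $\xi$. We turn to computational cost next.

## IV. Tracking under a Complexity Constraint

> **Challenge 2:** Find the smallest error attainable from a cold start with $k$ products per super-frame.

### A. A Two-Mode Tracking Algorithm

Put $g_c=(\varepsilon/k)^{2/3}$. We divide time into *stages* of $T$ super-frames. Within a stage, all products use its first matrix $Q$, as in the long-step method of [7]. The result is output throughout the next stage.

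The Krylov space $\mathcal K(V)=\mathrm{span}(V,QV,\dots,Q^{K-1}V)$ and the compression of $Q$ to it cost $K$ products. With $\mathsf T_j$ the Chebyshev polynomials, set
$$M=2K-1,\qquad p(x)=1+2\sum_{j=1}^{K-1}\mathsf T_j(1-x).$$

**Algorithm 1.**

*Mode A (small gap).* Take $T=\lceil g_c(\log N)^{2/3}/\varepsilon\rceil$ and $K=kT$. In each stage, draw a complex Gaussian block $G$ and return the $m$ lowest Ritz vectors of $Q$ on $\mathcal K(G)$. This is a restarted form of [10], [11].

*Mode B (large gap).* Take $T=\lceil110/(k\sqrt g)\rceil$ and $K=\lfloor kT/2\rfloor$. Keep an estimate $\Phi$, initially arbitrary, a search block $G$, and a trial shift $\mu'$. Every $\lceil\log N\rceil+1$ stages, redraw $G$ as an orthonormalized Gaussian block and $\mu'$ uniformly from $\frac g4\mathbb Z\cap[-1,2]$. In each stage:

1. Let $\vartheta$ be the smaller of the $m$-th Ritz values on $\mathcal K(\Phi)$ and $\mathcal K(G)$. Put $\mu=\vartheta+g/2$ and $A=p(Q-\mu I)$.
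2. If $\sigma_{\min}(A\Phi)\ge100M$, set $\Phi\leftarrow\mathrm{orth}(A\Phi)$. Otherwise set $\Phi\leftarrow\mathrm{orth}(AG)$. Return $\Phi$.
3. Set $G\leftarrow\mathrm{orth}(p(Q-\mu'I)G)$. Add $-g/4$, $0$ or $g/4$ to $\mu'$, uniformly at random.

When $mK\le N$, as in the nontrivial cases below, the average arithmetic cost is $O(kmN^2)$ per super-frame.

### B. The Optimal Tracking Error

**Theorem 3 (Minimax Error and Critical Gap).** *There are absolute constants $c,C>0$ such that the following holds whenever $k^2\varepsilon\le c$ and $N\ge(Cmk/\varepsilon)^C$.*

*(a) If $0\le g\le c\,g_c$, then*
$$\mathcal E(g)\asymp\min\{1,\ g_c(\log N)^{2/3}\},\qquad\text{and}\qquad\mathcal S(g)\ge\tfrac12\ \text{ if }g>0.$$

*(b) If $Cg_c\le g\le c/k^2$, then*
$$\mathcal E(g)\asymp\frac{g_c^3}{g^2},\qquad\mathcal S(g)\asymp\Big(\frac{g_c}g\Big)^{3/2}.$$

*Algorithm 1 attains the upper bounds. In case (b), it reaches and keeps $\theta\le\pi/4$ after $O(N^2)$ super-frames in expectation. The lower bounds hold even for trackers that are told $Q_0$.*

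*Proof:* The upper bounds are proved in Appendix C and the lower bounds in Appendix D. ∎

*Remark 3 (Loss of Lock).* At $g\asymp g_c$, part (b) gives an error of order $g_c$. Reducing the gap by a constant factor multiplies the error by a factor of order $(\log N)^{2/3}$, until it saturates. The target can then outrun every tracker, and searching for it again costs a logarithm of the dimension.

*Remark 4 (Why Static Lower Bounds Do Not Suffice).* A tracker can query $Q_{n+1}-Q_n$, which exposes any low-rank change at once. It can also apply filters of very high degree in old matrices. Appendix D hides the target from both strategies by encoding it in a phase that only long products of two noncommuting matrices can detect.

*Remark 5 (Scope).* For $cg_c<g<Cg_c$, we have only the bounds given by monotonicity in $g$. We do not treat budgets with $k^2g>c$, or paths smoother than Assumption 1 requires. The constants are large, and the hard instances are not claimed to arise from the one-ring channel model.

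## V. Conclusions

The compensated flow converges along every path with gap at least $g$ exactly when its initial Hessian is positive definite and its initial residual is at most $g/2$. A random perturbation removes both the initial condition and the gap hypothesis. Under a fixed product budget and in large dimension, perfect tracking is impossible, and the optimal error changes abruptly at the gap $(\varepsilon/k)^{2/3}$.

## Appendix A: Proof of Theorem 1 and Corollary 1

Complete $\Phi$ to a unitary matrix $[\Phi\ \Phi_\perp]$, and put
$$A=\Phi^\dagger Q\Phi,\qquad B=\Phi_\perp^\dagger Q\Phi_\perp,\qquad E=\Phi_\perp^\dagger Q\Phi.$$
Then $\|F\|=\|E\|$, the Hessian is $X\mapsto BX-XA$, and $\eta=\lambda_{\min}(B)-\lambda_{\max}(A)$. The following estimates go back to [17] and [14]; we include their proofs.

**Lemma 1.** *If $\eta\ge0$, then $\mathrm{gap}(Q)^2\le\eta^2+4\|E\|^2$. If $\eta>0$, then $\theta<\pi/4$ and $\mathrm{gap}(Q)\sin2\theta\le2\|E\|$.*

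*Proof:* Shift $Q$ so that $\lambda_{\max}(A)=-\eta/2$, and let $r^2=\eta^2/4+\|E\|^2$. Let $a$ be a top eigenvector of $A$. On the span of $\Phi a$ and $\Phi_\perp$, which has dimension $N-m+1$, the Rayleigh quotient is at least $-r$. Hence $\lambda_m\ge-r$, and symmetrically $\lambda_{m+1}\le r$.

Now let $\eta>0$ and $S=I-2\Phi\Phi^\dagger$. Partition $S$ and $Q=\mathrm{diag}(Q_1,Q_2)$ according to $P_*$. We have $Q_1\prec0$ by interlacing, and $QS+SQ\succ0$. Thus $Q_1S_{11}+S_{11}Q_1\succ0$, which forces $S_{11}\prec0$. The eigenvalues of $S_{11}$ are $-\cos2\theta_i$, so $\theta<\pi/4$ and $\|S_{21}\|=\sin2\theta$. Finally,
$$2\|E\|=\|QS-SQ\|\ge\|Q_2S_{21}-S_{21}Q_1\|\ge\mathrm{gap}(Q)\|S_{21}\|.\qquad∎$$

### A. The Residual Equation

Along a solution, write $\dot\Phi=\Phi_\perp V$, and transport $\Phi_\perp$ by $\dot\Phi_\perp=-\Phi V^\dagger$. Then $\dot E=BV-VA+\Phi_\perp^\dagger\dot Q\Phi$, so (2) gives
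$$\dot E=-BE+EA.\tag{4}$$
Thus $E(t)=U_1E(s)U_2$, where $\dot U_1=-BU_1$, $\dot U_2=U_2A$ and $U_1(s),U_2(s)$ are identities. Consequently,
$$\|E(t)\|\le\|E(s)\|\exp\Big(-\int_s^t\eta\Big),\tag{5}$$
$$\|E(t)\|\ge\|E(s)\|\exp\Big(-\int_s^t(\lambda_N-\lambda_1)\Big).\tag{6}$$
We also have $\|E\|\le(\lambda_N-\lambda_1)/2$ at all times.

### B. Sufficiency

Solutions exist locally and are unique where the Hessian is invertible. Under condition 2, $\eta$ stays positive as long as the solution exists. By (5), $2\|E(t)\|\le2\|E(s)\|<g$ for $t\ge s>0$. Lemma 1 then bounds $\eta$ away from zero on $t\ge s$, so the solution is global.

If $E(0)=0$, then $E\equiv0$ and $\theta\equiv0$. Otherwise write $2\|E\|=g\sin2\varphi$ with $0<\varphi\le\pi/4$. Lemma 1 gives $\theta\le\varphi$ and $\eta\ge g\cos2\varphi$. By (5), $\dot\varphi\le-\frac g2\sin2\varphi$ almost everywhere, that is, $\frac d{dt}\log\tan\varphi\le-g$. This proves (3).

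For $Q\equiv g(I-P_*)$, we have $\xi=0$ and $\varphi=\theta$, and each $\tan\theta_i$ decays exactly as $e^{-gt}$.

### C. Necessity

If $\eta(\Phi_0;Q_0)=0$, there is no solution. If it is negative, take the constant path. Then $\eta$ remains negative along a solution, whereas it is positive near the target, so $\theta\not\to0$.

Suppose $\|E(0)\|>g/2$. Move $Q$ linearly from $Q_0$ to $g(I-P_*)$ in time $\tau$, and keep it constant afterward. The gap stays at least $g$, and the spectral width does not increase. For small $\tau$, (6) gives $\|E(\tau)\|>g/2$. This is impossible, because the width at time $\tau$ is $g$. ∎

### D. The Optimal Radius

Write $Q_0=\lambda_1I+\int_{\lambda_1}^{\lambda_N}R_x\,dx$, where $R_x$ projects onto the eigenvalues above $x$. Each $R_x$ satisfies $R_x\preceq I-P_*$ or $I-R_x\preceq P_*$. Let $P=\Phi\Phi^\dagger$, with $\theta\le\pi/4$. In the first case $\|R_xP\|\le\sin\theta$, so
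$$\|(I-P)R_xP\|^2=\|PR_xP-(PR_xP)^2\|\le\sin^2\theta\cos^2\theta.$$
The second case is the same with $I-R_x$ and $I-P$. Integration gives $\|E\|\le\frac L2\sin2\theta$.

Hence $\|E\|<g/2$ along the whole geodesic from $P_*$ to $\Phi_0$. By Lemma 1, $\eta$ cannot vanish there, so condition 2 holds.

For sharpness, take $Q_0=L(I-P_*)$. Then $\|E\|=\frac L2\sin2\theta$ for $\theta\le\pi/4$, which exceeds $g/2$ just beyond the stated radius if $L>g$. If $L=g$, then $\eta=0$ at $\theta=\pi/4$. ∎

## Appendix B: Proof of Theorem 2

The Hermitian matrices with a repeated eigenvalue form a finite union $\Sigma$ of manifolds of real dimension at most $N^2-3$ [18]. Write $\tilde Q(t)=R(t)+\alpha(t)\Gamma$. If $\tilde Q(t)\in\Sigma$ at some time with $\alpha(t)>0$, then $\Gamma$ lies in the image of the map
$$(X,t)\mapsto\frac{X-R(t)}{\alpha(t)},\qquad X\in\Sigma,\quad\alpha(t)>0.$$
This map is locally Lipschitz, so its image has Hausdorff dimension at most $N^2-2$ and is Lebesgue null.

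Where $\alpha(t)=0$, the matrix $\tilde Q(t)$ is either $I-\Phi_0\Phi_0^\dagger$ or a matrix $Q(t)$ with positive gap. Thus, almost surely, $\tilde Q(t)$ has a positive gap for all $t$.

Its optimal subspace is then locally Lipschitz in $t$, starts at $\mathrm{span}\,\Phi_0$, and has a positive definite Hessian. Choose a basis with $\Phi^\dagger\dot\Phi=0$. Differentiating $F(\Phi;\tilde Q)=0$ shows that this basis solves (2), so it is the unique solution. For $t\ge t_1$ we have $\|\tilde Q-Q\|\le\alpha$, and (1) gives both bounds. ∎

## Appendix C: Proof of the Upper Bounds in Theorem 3

### A. Preliminaries

We have $p(2\sin^2\phi)=\sin M\phi/\sin\phi$ and $p(-2\sinh^2\psi)=\sinh M\psi/\sinh\psi$. Therefore
$$|p(x)|\le M,\qquad x\,p(x)^2\le2\qquad(0\le x\le2).\tag{7}$$
For $y\ge0$, the value $p(-y)$ is nondecreasing in $y$. Since $\mathsf T_j(1+y)\ge1+j^2y$,
$$p(-y)\ge M+M(M^2-1)y/12.\tag{8}$$

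Fix orthonormal eigenvectors $u_1,\dots,u_m$ for $\lambda_1,\dots,\lambda_m$. A block has *slope* $X$ if its span is the graph of a linear map $X$ from their span to its orthogonal complement.

**Lemma 2.** *If $V$ has slope $X$, $y>0$ and $y\,p(-y)^2\ge2\|X\|^2$, then for each $i\le m$, the $i$-th Ritz value on $\mathcal K(V)$ is at most $\lambda_i+y$.*

*Proof:* Put $\mu=\lambda_i+y$. For $a\in\mathrm{span}(u_1,\dots,u_i)$, the vector $x=p(Q-\mu I)(a+Xa)$ lies in $\mathcal K(V)$. By (7) and monotonicity,
$$x^\dagger(Q-\mu I)x\le\big(-y\,p(-y)^2+2\|X\|^2\big)\|a\|^2\le0.$$
These vectors form a space of dimension $i$. ∎

A Gaussian block has slope $G_2G_1^{-1}$, where $G_1$ is $m\times m$, and
$$\Pr\big(\|G_2G_1^{-1}\|>N^3\big)\le2/N.\tag{9}$$
Indeed, $\Pr(\|G_2\|_F^2>N^3)\le1/N$ by Markov's inequality. Moreover, $\|G_1^{-1}\|_F^2=\sum_i d_i^{-2}$, where $d_i$ is the distance from column $i$ to the span of the others. Each $d_i^2$ is a standard exponential variable, so $\Pr(\|G_1^{-1}\|_F^2>N^3)\le m^2/N^3$.

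### B. Mode A

Put $\gamma=g_c(\log N)^{2/3}$ and $y=(8\log N/M)^2$. If $y\le1$, write $y=2\sinh^2\psi$. Then $\psi\ge\sqrt y/2$, so $y\,p(-y)^2=2\sinh^2M\psi\ge2N^6$. By Lemma 2 and (9), the excess for the frozen matrix is at most $y$, except with probability $2/N$. If $y>1$, we use $e\le2$.

The matrix drifts by at most $2\varepsilon T$ while the output is computed and used. Hence, after the first stage,
$$\mathbb E\,e(\Phi_n;Q_n)\le2\Big(\frac{8\log N}{kT}\Big)^2+\frac4N+4\varepsilon T=O(\gamma).$$
Here we used $\gamma\le\varepsilon T\le2\gamma$ and $1/N\le\gamma$. Together with $e\le2$, this proves the upper bound in (a).

### C. Mode B

Here $M^2g\ge10^4$. Put $s=2\varepsilon T/g\le222(g_c/g)^{3/2}$, which is at most $1/100$ for large $C$. By (8),
$$p(-y)\ge800My/g\ge400M\qquad(y\ge g/2).\tag{10}$$
Call a block *locked* if its angle to the optimal subspace of the frozen matrix is at most $\pi/4$.

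*Keeping the lock.* Suppose $\Phi$ or $G$ is locked. Lemma 2 with $y=g/2$ gives $\lambda_m\le\vartheta\le\lambda_m+g/2$, so $\lambda_m+g/2\le\mu\le\lambda_{m+1}$. By (7) and (10), $A$ stretches vectors in the range of $P_*$ by at least $400M$, and has norm at most $M$ on its kernel.

If $\Phi$ is locked with slope $X$, it passes the test in step 2. The new estimate $\Phi^+$ has slope
$$X^+=p(Q_2-\mu I)\,X\,p(Q_1-\mu I)^{-1},\qquad\|X^+\|\le\|X\|/400.$$
If only $G$ is locked, either branch of step 2 gives $\sin\theta\le1/100$.

The target moves by at most $2s$ over two stages, by (1). So in both cases $\Phi$ is locked in all later stages. From then on, its errors $\sin\theta$ at the start of successive stages satisfy $d_{j+1}\le d_j/100+2s$. Eventually $\|X\|\le3s$, and every output has $\sin\theta\le3s$.

*The excess objective.* Let $P^+$ project onto $\Phi^+$. Its diagonal blocks satisfy $P^+_{22}\preceq X^+X^{+\dagger}$ and $I-P^+_{11}\preceq X^{+\dagger}X^+$. Using (7) and (10),
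$$m\,e(\Phi^+;Q)\le\|(Q_2-\mu I)^{1/2}X^+\|_F^2+\|X^+(\mu I-Q_1)^{1/2}\|_F^2\le2mg\|X\|^2.$$
Let $Q_n$ be a matrix for which $\Phi^+$ is output, with optimal projector $P_n$. Then $\|Q_n-Q\|\le gs$ and $\mathrm{tr}((P_*-P_n)Q)\le0$. Therefore
$$m\,e(\Phi^+;Q_n)\le m\,e(\Phi^+;Q)+\mathrm{tr}\big((P^+-P_n)(Q_n-Q)\big)=O(mgs^2).$$

*Acquiring the lock.* Consider the $n_1=\lceil\log N\rceil$ stages after a redraw. In each of them, call the least grid point at or above $\lambda_m+g/2$ the *correct* shift. It lies below $\lambda_{m+1}$ and moves by at most one grid step per stage. So all $n_1$ trial shifts are correct with probability at least $(g/13)3^{-n_1}$. Condition on this event, which is independent of the Gaussian block.

We use a standard invariant-cone argument. Let $A_j$ be the filter of step 3 in stage $j$, and $P_j$ the optimal projector, so that $\|P_{j+1}-P_j\|\le1/50$. Define
$$\mathcal U_1=\mathrm{range}\,P_1,\quad\mathcal U_{j+1}=A_j\mathcal U_j,\qquad\mathcal V_{n_1+1}=\ker P_{n_1+1},\quad\mathcal V_j=\{x:A_jx\in\mathcal V_{j+1}\}.$$
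Forward induction using (7) and (10) gives $\|(I-P_j)x\|\le\|x\|/25$ and $\|A_jx\|\ge300M\|x\|$ on $\mathcal U_j$. Backward induction gives $\|P_jx\|\le\|x\|/100$ and $\|A_jx\|\le2M\|x\|$ on $\mathcal V_j$. In particular, $\mathbb C^N=\mathcal U_1\oplus\mathcal V_1$.

Apply (9) to the splitting $\mathcal V_1^\perp\oplus\mathcal V_1$. With probability at least $1/2$, every vector in the initial span of $G$ is $u+v$ with $u\in\mathcal U_1$, $v\in\mathcal V_1$ and $\|v\|\le3N^3\|u\|$. After $n_1$ stages this ratio is at most $3N^3\,150^{-n_1}\le1/10$, so $G$ is locked.

Each cycle thus succeeds with probability at least $g/(78N^{1.1})$, independently of the past. The expected acquisition time is $O(N^{1.1}g^{-3/2}\log N)=O(N^2)$ super-frames. Bounded convergence now gives $\mathcal S=O(s)$ and $\mathcal E=O(gs^2)$, as claimed in (b). ∎

## Appendix D: Proof of the Lower Bounds in Theorem 3

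Chains that information crosses one site per query are classical [19]. Reducing adaptive queries to Gaussian Krylov spaces follows the idea of [20], [13], which treat a single matrix. We prove the version for several matrices that we need.

### A. Building Blocks

For $0<x\le200^{-2}$, let $\ell(x)=\lfloor1/(200\sqrt x)\rfloor\ge1/(400\sqrt x)$. A *chain at scale $x$* is a path with $3\ell(x)$ sites, carrying $\Delta$, one sixteenth of its graph Laplacian. We have $\|\Delta\|\le1/4$. The kernel is spanned by the constant unit vector $u$, and all other eigenvalues are at least $1/(36\ell(x)^2)\ge1000x$. Let $\Pi_L$ and $\Pi_R$ project onto the first and last thirds of the chain.

**Lemma 3.** *Let $\Pi$ project onto $\ker W$, with $W\succeq1000x(I-\Pi)$, and let $V$ be Hermitian with $\|V\|\le3x$. For $i\le\mathrm{rank}\,\Pi$, the $i$-th eigenvalue of $W+V$ lies in $[\beta_i-x/50,\ \beta_i]$, where $\beta_i$ is the $i$-th eigenvalue of $V$ compressed to $\ker W$.*

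*Proof:* The upper bound is interlacing. Bounding the cross terms by $6x\|a\|\|b\|\le\frac x{50}\|a\|^2+450x\|b\|^2$ gives $W+V\succeq\Pi(V-\frac x{50}I)\Pi+500x(I-\Pi)$. ∎

*The ladder* is a chain at scale $\nu$, tensored with $\mathbb C^2$. Put $\ell=\ell(\nu)$ and
$$W=\Delta\otimes I,\qquad D(\phi)=-\Pi_L\otimes\sigma(0)-\Pi_R\otimes\sigma(\phi),\qquad\sigma(\phi)=\begin{pmatrix}0&e^{i\phi}\\e^{-i\phi}&0\end{pmatrix}.$$
Then $\|D(\phi)\|=1$, and its compression to $\ker W$ has eigenvalues $\pm|1+e^{i\phi}|/3$. By Lemma 3, the least eigenvalue of $W+\nu D(0)$ is $-b$ with $2\nu/3\le b\le\nu$. Let $w$ be a unit eigenvector for it. All other eigenvalues of $W+\nu D(0)$, and all eigenvalues of $W+\nu D(\phi)$ for $\phi\in[2\pi/3,4\pi/3]$, are at least $-b+0.3\nu$.

*The track* is the direct sum of $R$ chains at scale $\kappa$, called *rooms*. Put $h=\ell(\kappa)$, and let $\Delta'$ be the direct sum of their matrices $\Delta$. Site $x$ of room $j$ has *depth* $2h(j-1)+x$. Thus the last third of a room has the same depths as the first third of the next. A matrix on the track is *local* if it only connects sites whose depths differ by at most one. Let $v$ be the constant unit vector on the first third of room 1.

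### B. The Hiding Lemma

Let $J$ be the dimension of $\text{track}\otimes\text{ladder}$. Given an integer $n_0\ge1$, put $n_2=2n_0+1$ and $\phi_0=0$. Let $\phi_1,\dots,\phi_{n_2}$ be equally spaced from $2\pi/3$ to $4\pi/3$. Decompose
$$\mathbb C^N=Y\oplus H\oplus Z,\qquad H=H_0\oplus H_1\oplus\dots\oplus H_{n_2},$$
where $Y=\mathbb C^m$, $H_0=\text{track}\otimes\text{ladder}\otimes\mathbb C^m$, and $H_j=\text{track}\otimes\text{ladder}\otimes\mathbb C^d$ for $j\ge1$. Take $d$ as large as possible, and let $Z$ be the remainder.

A Hermitian matrix $\hat Q$ is *regular* if the following hold:

- it vanishes on $Z$, and its diagonal block on $Y$ is scalar;
- its diagonal block on $H$ is $\bigoplus_j\big[\Lambda\otimes I+I\otimes(aW+a'D(\phi_j))\big]\otimes I$, with $\Lambda$ local;
- its block from $Y$ to $H$ has range in the part of $H_0$ at depth at most $h$.

It is *idle* if, in addition, $a'=0$ and the block from $Y$ to $H$ vanishes.

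**Lemma 4.** *Let $U$ be a Haar unitary on $H$, extended by the identity. A tracker queries matrices $U^\dagger\hat QU$ from a fixed regular family, and only idle ones are available before its last $r$ queries. Let $q$ be the total number of columns in its queries and its output $\Phi$. Suppose that $N$ exceeds an absolute constant, that $m,J,q,n_2\le N^{1/20}$, and that $r/\ell+1\le n_0\le(\log N)/50$. Then, with probability at least $4/5$,*
$$\|P_{\mathcal T}U\Phi\|\le N^{-1/4},$$
*where $\mathcal T$ is the part of $H_0$ at depth greater than $h+r$.*

*Proof:* **Step 1: Reduction to Gaussian vectors.** Let $\mathcal A_s$ be the span of the matrix functions $\phi\mapsto\Lambda\otimes\omega f(W)$. Here $\Lambda$ is any matrix on the track, $f$ is any polynomial, and $\omega$ is a word of length at most $s$ in $W$ and $D(\phi)$. An element $A\in\mathcal A_s$ acts on $H_j$ as $A(\phi_j)\otimes I$. Let $L_0=\{0\}$, and for $s\ge1$ let $L_s$ be the part of $H_0$ at depth at most $h+s$. Given $z_1,\dots,z_i\in H$, put
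$$S_s=Y+Z+L_s+\sum_{l\le i}\mathcal A_sz_l.$$
Regular matrices map $S_s$ into $S_{s+1}$, and idle matrices preserve $S_0$.

Fix the tracker's random seed. We reveal $U^{-1}$ on a growing space $S$ of this form, starting from $Y\oplus Z$. We maintain the invariant that, given the revealed data, $U$ is uniform among the unitaries consistent with them.

Let $x$ be the next query or output column, which is determined by the revealed data. If $Ux\notin S$, its component in $S^\perp$ has a known length and a uniform direction. We may realize this direction as that of $P_{S^\perp}z$, where $z$ is a standard Gaussian vector in $H$, independent of the past. If $Ux\in S$, we draw $z$ independently. In both cases we append $z$ to the list, enlarge $S$ accordingly, and reveal $U^{-1}$ on the enlarged space. This space is a function of the Gaussian vectors alone, so the invariant is preserved, and now $Ux\in S$.

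After the columns of each of the last $r$ queries, we also increase $s$ by one and reveal $U^{-1}$ on the new space. Every answer $U^{-1}\hat QUx$ is then determined by the revealed data. At the end,
$$\mathrm{span}(U\Phi)\subset Y+Z+L_r+\sum_{l\le q}\mathcal A_rz_l,\tag{11}$$
with independent standard Gaussian vectors $z_l$.

**Step 2: A polynomial inequality.** For $A_1,\dots,A_q\in\mathcal A_r$, put $\chi(\phi)=\sum_l\|A_l(\phi)\|_F^2$. This is a linear combination of traces $\mathrm{tr}(\omega f(W))$ with words $\omega$ of length at most $2r$.

Expand each $D(\phi)$ into its two terms. Since $\Pi_L\Delta^j\Pi_R=0$ for $j\le\ell$, a nonzero term switches between $\Pi_L$ and $\Pi_R$ at most $2r/\ell$ times. It therefore has at most $r/\ell+1$ runs of $\Pi_R$. Each run contributes a power of $\sigma(\phi)$, which is $I$ or $\sigma(\phi)$. Hence $\chi$ is a trigonometric polynomial of degree at most $n_0$.

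Apply Lagrange interpolation to $e^{in_0\phi}\chi(\phi)$ at the nodes $\zeta_j=e^{i\phi_j}$, $1\le j\le n_2$. We have $|\zeta_j-\zeta_l|\ge2|j-l|/(3n_0)$. So each Lagrange basis polynomial is bounded at $\zeta=1$ by $(6n_0)^{2n_0}/(2n_0)!\le e^{5n_0}$, and
$$\chi(0)\le N^{1/10}\sum_{j\ge1}\chi(\phi_j).\tag{12}$$

**Step 3: The overlap.** View the $H_j$-components of $z_1,\dots,z_q$ as matrices with $J$ rows, and stack them into $G_j$. Thus $G_0$ is $qJ\times m$, and the other $G_j$ are $qJ\times d$, with $d\ge N^{0.85}$. We have $\mathbb E\|G_0\|_F^2=qJm$ and $\mathbb E\|G_jG_j^\dagger/d-I\|_F^2=(qJ)^2/d$ for $j\ge1$. By Markov's inequality, with probability at least $4/5$,
$$\|G_0\|^2\le10qJm,\qquad G_jG_j^\dagger\succeq\tfrac d2I\quad\text{for all }j\ge1.$$
Take $x=x_0+\sum_lA_lz_l$ in (11), with $x_0\in Y+Z+L_r$. The vector $x_0$ is orthogonal to $\mathcal T$ and to every $H_j$ with $j\ge1$. Hence
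$$\|P_{\mathcal T}x\|^2\le10qJm\,\chi(0),\qquad\|x\|^2\ge\frac d2\sum_{j\ge1}\chi(\phi_j).$$
By (12), $\|P_{\mathcal T}x\|^2\le20N^{-0.6}\|x\|^2\le N^{-1/2}\|x\|^2$. ∎

### C. From One Episode to an Infinite Sequence

In each case below, we build an $\varepsilon$-Lipschitz path of regular matrices $\hat Q(t)$, with norm at most one and the required gap. It starts at a matrix that vanishes on $H$, and so does not depend on $U$. It ends at an integer *test time*.

An *episode* samples $U^\dagger\hat Q(t)U$ at integer times and then retraces the samples backward. Concatenate episodes with independent $U$'s. Conditionally on earlier episodes, their matrices are known, so Lemma 4 applies to each new one.

If the expected error at every test time is at least $\beta$, the reverse Fatou lemma gives a fixed sequence for which $\limsup_n\mathbb E(\text{error})\ge\beta$. It therefore suffices to analyze one episode. In both constructions, $J$ and $q$ are polynomial in $mk/\varepsilon$ and $n_2\le\log N$, so the size conditions of Lemma 4 hold for large $C$.

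### D. Proof of Part (a)

Choose
$$\kappa=\frac{g_c}{200},\qquad\nu=\min\Big\{200^{-2},\ \kappa\Big(\frac{\log N}{350}\Big)^{2/3}\Big\},\qquad R=\lceil\nu/\kappa\rceil+4.$$
For small $c$ and large $C$, we have $\nu\ge10\kappa$ and $k\le h$. Moreover, $k\kappa/\varepsilon=200^{-3/2}\kappa^{-1/2}\le h/7$.

*A moving well.* Adjoin to the track a unit vector $f_0$, called room 0, with $\Delta'f_0=0$. Let $I_j$ project onto room $j$, and for $j\ge1$ let $f_j$ be its constant unit vector. Put $B_0=\sqrt3\,vf_0^\dagger$. For $j\ge1$, let $B_j$ be three times the depth-preserving shift from the last third of room $j$ to the first third of room $j+1$. Then $f_{j+1}^\dagger B_jf_j=1$.

For $0\le j<R$ and $0\le\beta\le\pi/2$, define
$$V\big(j+\tfrac{2\beta}\pi\big)=-\kappa\big[\cos^2\!\beta\,I_j+\sin^2\!\beta\,I_{j+1}+\cos\beta\sin\beta\,(B_j+B_j^\dagger)\big].$$
Then $\|V(\tau)\|\le3\kappa$, and $V$ is $7\kappa$-Lipschitz on $[0,R]$. Its compression to $\ker\Delta'$ is $-\kappa$ times a rank-one projector. By Lemma 3, the least eigenvalue of $\Delta'+V(\tau)$ is at most $-\kappa$, and the next is at least $-\kappa/50$. Let $V^\circ(\tau)$ be the compression of $V(\tau)$ to rooms $1,\dots,R$; it is local.

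*The path.* Start with $\hat Q=-(b+\kappa)P_Y$, and run four phases.

1. Turn on $\Delta'\otimes I+I\otimes W$ on $H$, linearly over $\lceil1/\varepsilon\rceil$ super-frames. These matrices are idle.
2. Turn on $I\otimes\nu D(\phi_j)$ on each $H_j$, linearly over time $\nu/\varepsilon$.
3. Move $\tau$ from $0$ to $R$ in time $7R\kappa/\varepsilon$. Identify $Y$ with $f_0\otimes w\otimes\mathbb C^m$, and put $\mathcal L=Y\oplus(\text{track}\otimes w\otimes\mathbb C^m)$. On $\mathcal L$, let $\hat Q$ act as $\Delta'+V(\tau)-bI$. On the rest of $H$, let it act as $(\Delta'+V^\circ(\tau))\otimes I+I\otimes(W+\nu D(\phi_j))$.
4. Add $\nu$ times the projector onto $Y$ and onto rooms $1,\dots,R-1$ of all $H_j$, linearly over time $\nu/\varepsilon$. Wait for the next integer time.

The path is regular, $\varepsilon$-Lipschitz and of norm at most one.

*The gap.* In phases 1 and 2, $Y$ has eigenvalue $-b-\kappa$, and all other eigenvalues are at least $-b$. In phase 3, $\mathcal L$ contains $m$ eigenvalues at most $-b-\kappa$, and its other eigenvalues are at least $-b-\kappa/50$. On $\mathcal L^\perp$, they are at least $-3\kappa-b+0.3\nu\ge-b$. In phase 4, the optimal subspace is $f_R\otimes w\otimes\mathbb C^m$, with eigenvalue $-b-\kappa$, and the added positive semidefinite term annihilates it. So the gap is always at least $\kappa/2=g_c/400$.

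*The query count.* The number of queries after phase 1 is
$$r\le k\Big(\frac{2\nu+7R\kappa}\varepsilon+1\Big)\le\Big(\frac\nu\kappa+R+1\Big)h.$$
Thus $h+r\le2h(R-1)$, and $\mathcal T$ contains room $R$ of $H_0$. Also $r\le2Rh$, $R\le1.5\nu/\kappa$ and $h/\ell\le2\sqrt{\nu/\kappa}$. We may therefore take
$$n_0=\lceil r/\ell\rceil+1\le7(\nu/\kappa)^{3/2}\le(\log N)/50.$$

*The error.* At the test time, room $R$ of $H_0$ is invariant and contains the optimal subspace, with $\lambda_1=\dots=\lambda_m=-b-\kappa$. On its orthogonal complement, all eigenvalues are at least $-b-\kappa+0.3\nu$. Hence
$$\hat Q-\lambda_1I\succeq0.3\nu\,(I-P_{\mathcal T}).$$
By Lemma 4, with probability at least $4/5$, we have $e\ge0.3\nu(1-N^{-1/2})$ and $\sin^2\theta\ge1-N^{-1/2}$. Since $\nu\asymp\min\{1,g_c(\log N)^{2/3}\}$, part (a) follows. ∎

### E. Proof of Part (b)

Take $R=1$, $\kappa=\nu=g$ and $n_0=2$. The ladder matrices are never switched on, and $w$ is any unit vector in the ladder.

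Start with $\hat Q=-gP_Y$, and turn on $\Delta'$ on $H$ over $\lceil1/\varepsilon\rceil$ super-frames. Then turn on the block $y\mapsto-\rho\,v\otimes w\otimes y$ from $Y$ to $H_0$, together with its adjoint. Let $\rho$ grow from $0$ to $\varepsilon T$ over $T=\lfloor h/k\rfloor$ super-frames. For small $c$ we have $h\ge k$. Therefore $r=kT\le h=\ell$, and at the test time
$$\frac1{800}\Big(\frac{g_c}g\Big)^{3/2}\le\frac\rho g\le\frac1{200}.$$

Throughout, $\lambda_m\le-g$ and $\lambda_{m+1}\ge0$ by interlacing, so the gap is at least $g$. At the test time, the optimal eigenvalue $\lambda$ has multiplicity $m$ and lies in $[-2g,-g]$. Its unit eigenvectors are
$$\psi=a\big(y+\rho\,(\Delta-\lambda I)^{-1}v\otimes w\otimes y\big),\qquad\|y\|=1,\quad a\ge0.9.$$
We have $u^\dagger v=\|\Pi_Ru\|=1/\sqrt3$, and $\mathcal T$ contains the last third of the room in $H_0$. Splitting $v$ along $u$ and $u^\perp$ gives
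$$\|P_{\mathcal T}\psi\|\ge0.9\rho\Big(\frac1{6g}-\frac1{1000g}\Big)\ge\frac\rho{7g}.$$

On the event of Lemma 4, every such $\psi$ is at distance at least $\rho/(7g)-N^{-1/4}\ge\rho/(8g)$ from $\mathrm{span}(U\Phi)$. So every principal angle has $\sin\theta_i\ge\rho/(8g)$, and (1) gives $e\ge\rho^2/(64g)$. These are the lower bounds in part (b). ∎
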